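\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\capacity}{\operatorname{cap}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\sW}{\mathscr W}
\newcommand{\bal}{\hat{\mathscr R}}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title[A parabolic Littman--Stampacchia--Weinberger theorem]{The Littman--Stampacchia--Weinberger theorem for parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Since Petrowsky's work it has been known that parabolic boundary regularity depends on the operator. We prove that, for any bounded open subset of $\R^{d+1}$, this dependence is confined to a set of zero $d$-dimensional parabolic Hausdorff measure. Outside that set, all uniformly parabolic operators in divergence form have the same regular points as the heat operator, and one Wiener integral, which does not involve the operator, is a necessary and sufficient test. The coefficients need only be measurable. The theorem also covers monotone quasilinear equations, and non-divergence form equations whose coefficients have Dini mean oscillation in space. The Hausdorff gauge is optimal. In particular, for almost every point of space, regularity is independent of the operator at all times. The corresponding statement for almost every time and all points of space holds if and only if $d\le2$.
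\end{abstract}

\maketitle

\section{Introduction and main results}
This paper compares the regular boundary points of different parabolic operators on $\R^{d+1}$, $d\ge1$. We call an operator $P$ \emph{admissible} if it has one of the forms
\begin{align}
Pu&=\partial_tu-\dv(\mathbf A(t,x)Du),\tag{D}\\
Pu&=\partial_tu-\operatorname{tr}(\mathbf A(t,x)D^2u),\tag{N}\\
Pu&=\partial_tu-\dv\mathcal A(t,x,Du),\tag{Q}
\end{align}
and the following conditions hold for some $0<\lambda\le\Lambda$. The real matrix $\mathbf A$ is measurable and
\begin{equation}\label{ell}
\mathbf A(t,x)p\cdot p\ge\lambda\abs p^2,\qquad\abs{\mathbf A(t,x)p}\le\Lambda\abs p\qquad(p\in\R^d).
\end{equation}
In case (N), $\mathbf A$ is also symmetric and has Dini mean oscillation in $x$:
\[
\int_0^1\sup_{(t,x)}\ r^{-d-2}\int_{t-r^2}^t\int_{B_r(x)}\abs{\mathbf A(\tau,\xi)-\bar{\mathbf A}_{x,r}(\tau)}\,d\xi\,d\tau\,\frac{dr}r<\infty,
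\]
where $\bar{\mathbf A}_{x,r}(\tau)$ is the mean of $\mathbf A(\tau,\cdot)$ over $B_r(x)$. In case (Q), $\mathcal A$ is measurable, $\mathcal A(t,x,0)=0$, and
\[
(\mathcal A(t,x,p)-\mathcal A(t,x,q))\cdot(p-q)\ge\lambda\abs{p-q}^2,\qquad
\abs{\mathcal A(t,x,p)-\mathcal A(t,x,q)}\le\Lambda\abs{p-q}.
\]

For $a>0$ put
\[
G_a(t,x)=t^{-d/2}e^{-a\abs x^2/t}\,\one_{\{t>0\}},\qquad
P_a=\partial_t-\frac1{4a}\Delta,\qquad\Gamma_a=(a/\pi)^{d/2}G_a,
\]
so that $\Gamma_a$ is the fundamental solution of $P_a$. Every linear admissible operator has a fundamental solution $\Gamma$ with
\begin{equation}\label{gauss}
c_0G_{b_0}(z-\zeta)\le\Gamma(z,\zeta)\le C_0G_{a_0}(z-\zeta).
\end{equation}
In case (D) this holds globally, with constants determined by $d,\lambda,\Lambda$ \cite{Aronson}. In case (N) it holds on bounded time intervals \cite{DEK}. In case (Q) we let $a_0,b_0,c_0,C_0$ be the constants of case (D) for the same $d,\lambda,\Lambda$.

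Littman, Stampacchia, and Weinberger \cite{LSW} proved that uniformly elliptic operators in divergence form have the same regular boundary points as the Laplacian, so that Wiener's test serves for all of them. Petrowsky \cite{Pet} had already shown that a point can be regular for $P_a$ and irregular for $P_b$ when $a<b$. Because of this example, the theorem of \cite{LSW} is regarded as having no parabolic counterpart; see, for instance, the introduction of \cite{Gar}. The parabolic Wiener criteria accordingly use the level sets of the fundamental solution of the operator at hand. They are due to Evans and Gariepy \cite{EG} for the heat equation, to Garofalo and Lanconelli \cite{GL} for smooth coefficients, to Fabes, Garofalo, and Lanconelli \cite{FGL} for $C^1$-Dini coefficients, and to Garofalo \cite{Gar} for Kolmogorov operators.

The comparison of different operators was taken up by Lanconelli \cite{L75,L77} and continued by Lanconelli, Tralli, and Uguzzoni \cite{LTU}. The strongest result of this kind that we know is that of Jung, Kim, and Lee \cite{JKL}, recalled in Theorem~\ref{thm:JKL}. It gives a sufficient condition involving the exponent $b_0$ and a necessary condition involving $a_0$. For quasilinear equations, sufficient conditions in terms of thermal capacity go back to Ziemer \cite{Z} and Gariepy and Ziemer \cite{GZ}. Avelin and Parviainen \cite{AP} have recently characterized regular points for the $p$-parabolic equation, for $d\ge2$ and $2d/(d+1)<p\ne2$, by capacities of time-lagged cylinders. They point out that their test fails at $p=2$.

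These works examine one boundary point at a time. We ask instead how many points of a given boundary can behave as in Petrowsky's example, and we obtain the sharp answer in the scale of Hausdorff measures.

\subsection{Thermal capacity and the Wiener integral}
For $z=(t,x)$ let $\abs z=\max\{\abs x,\sqrt{\abs t}\}$ and $Q_r(z)=\{\zeta:\abs{z-\zeta}<r\}$, and write $Q_r=Q_r(0)$. Distances and the Hausdorff measures $\cH^s$ and $\cH^h$ refer to this metric. Thus $\R^{d+1}$ has dimension $d+2$, and the lateral boundary of a cylinder has dimension $d+1$.

The thermal capacity of a compact set $K$ is
\[
\capacity(K)=\sup\{\mu(K):\mu\ge0\text{ is supported on }K,\ \Gamma_{1/4}*\mu\le1\}.
\]
For any other set we take the supremum over its compact subsets. For $E\subset\R^{d+1}$ and $z=(t,x)$, define
\[
Z_r(z)=(t-r^2,\,t-r^2/2)\times B_r(x),\qquad
W_R(E,z)=\int_0^R\frac{\capacity(E\cap Z_r(z))}{r^d}\,\frac{dr}r,
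\]
and let $W=W_1$.

\subsection{Main results and applications}
Regularity refers to the Perron solution; the definition is recalled in Section~\ref{sec2}.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^{d+1}$ be bounded and open. There is a Borel set $\Sigma\subset\partial\Omega$, depending only on $\Omega$, such that
\[
\cH^d(\Sigma)=0
\]
and the following holds for every admissible operator $P$ and every $z\in\partial\Omega$.
\begin{enumerate}
\item[(i)] If $W(\Omega^\complement,z)=\infty$, then $z$ is regular for $P$.
\item[(ii)] If $z$ is regular for $P$ and $z\notin\Sigma$, then $W(\Omega^\complement,z)=\infty$.
\end{enumerate}
\end{theorem}

Part (i) is essentially known from the works cited above; the new assertion is (ii). One set $\Sigma$ serves for all admissible operators and all ellipticity constants.

A set of zero $\cH^d$-measure has zero thermal capacity \cite{TW}. The converse is false, as a segment of the time axis shows when $d=2$. Hence (ii) is stronger than a quasi-everywhere statement. It cannot be deduced from smallness of the set of irregular points: the top of a cylinder is irregular, and it has positive capacity and positive $\cH^d$-measure.

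\begin{corollary}\label{cor:LSW}
Let $\Omega$ be bounded and open. Outside a set of zero $\cH^d$-measure, a point $(t,x)\in\partial\Omega$ is regular for one admissible operator if and only if it is regular for all of them. In particular, this equivalence holds
\begin{enumerate}
\item[(a)] at all boundary points $(t,x)$ with $x$ outside a Lebesgue null subset of $\R^d$;
\item[(b)] if $d\le2$, at all boundary points $(t,x)$ with $t$ outside a Lebesgue null subset of $\R$.
\end{enumerate}
\end{corollary}

Both the gauge $r^d$ and the restriction $d\le2$ are optimal, already for the operators $P_a$. Call $z\in\partial\Omega$ a \emph{Petrowsky point} if it is regular for $P_a$ when $a<1$ and irregular for $P_a$ when $a>1$.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] Let $h$ be a Hausdorff gauge with $h(r)/r^d\to\infty$ as $r\downarrow0$. Some bounded open set has a compact set $F$ of Petrowsky points with $\cH^h(F)>0$.
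\item[(ii)] If $d\ge3$, some bounded open set has a Petrowsky point at every time $t\in[0,1]$.
\end{enumerate}
\end{theorem}

The next application concerns rough changes of variables. Let $\mathsf T(t,x)=(t,\Phi(t,x))$, where $\Phi:\R^{d+1}\to\R^d$ satisfies, for some $N\ge1$,
\begin{equation}\label{bilip}
\begin{gathered}
N^{-1}\abs{x-y}\le\abs{\Phi(t,x)-\Phi(t,y)}\le N\abs{x-y},\\
\abs{\Phi(t,x)-\Phi(s,x)}\le N\abs{t-s}^{1/2}.
\end{gathered}
\end{equation}
Such maps need not transform admissible operators into admissible ones. It is shown in \cite{JKL} that they preserve regularity of lateral boundary points of cylindrical domains. For arbitrary domains we have the following.

\begin{corollary}\label{cor:bilip}
Let $\Omega$ be bounded and open, and assume \eqref{bilip}. For $\cH^d$-almost every $z\in\partial\Omega$ and all admissible $P$ and $P'$, the point $z$ is regular for $P$ in $\Omega$ if and only if $\mathsf Tz$ is regular for $P'$ in $\mathsf T(\Omega)$.
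\end{corollary}

The theorem also extends to thinness of arbitrary sets; see Corollary~\ref{cor:thin}.

The main tool is the inequality
\[
\iint G_a(z-\zeta)\,d\mu(\zeta)\,d\nu(z)\le C\iint\Pi(z-\zeta)\,d\mu(\zeta)\,d\nu(z)+C\sqrt{\norm\mu\,\norm\nu}
\]
for measures that give mass at most $r^d$ to every cylinder $Q_r(z)$ (Proposition~\ref{prop:bilinear}). Here $\norm\mu$ is the total mass and
\[
\Pi(t,x)=t^{-d/2}\,\one_{\{\abs x^2<t\}}.
\]
Thus the Gaussian tail, which is responsible for Petrowsky's example, can be discarded on average.

Several ideas in the proof have precedents. The conclusion resembles the theorem of Calder\'on and Stein that finiteness of the area integral is almost everywhere independent of the aperture \cite{Stein}, although here there is no surface measure to integrate against. Energies restricted to cones were computed with the Fourier transform by Chang and Tolsa \cite{CT}. Our kernel is obtained from the dimension walk for radial functions \cite{SW} and P\'olya's convexity criterion. Lemma~\ref{lem:cancel} is in the spirit of Pierre's theory of parabolic quasi-continuity \cite{Pierre}. The monotonicity of the Hellinger affinity, which we use to pass from one measure to two, is familiar from Kakutani's work \cite{Kak}.

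Section~\ref{sec2} collects the potential theory we need, and Section~\ref{sec3} contains the energy estimates. We prove Theorem~\ref{thm:main} and its corollaries in Section~\ref{sec4}, and Theorem~\ref{thm:sharp} in Section~\ref{sec5}. Appendix~\ref{secA} supplies the pointwise tests for quasilinear operators.

\section{Parabolic potential theory}\label{sec2}
Measures are nonnegative, finite, and compactly supported, and we identify a density with its measure. For a kernel $T$ we write $T\mu=T*\mu$ and $\ip{T\mu}\nu=\int T\mu\,d\nu$. The kernels $G_a$ and $\Pi$ are lower semicontinuous. We write $X\asymp Y$ if $cX\le Y\le CX$.

\subsection{Perron solutions}
A continuous solution of $Pu=0$ is called $P$-caloric. Solutions are weak in cases (D) and (Q), and strong in case (N). A function $v$ with values in $(-\infty,\infty]$ is $P$-superparabolic if it is lower semicontinuous, finite on a dense set, and has the following property. Whenever $Q=(s,t)\times B$ is compactly contained in its domain, with $B$ a ball, and $u\in C(\overline Q)$ is $P$-caloric in $Q$ with $u\le v$ on the parabolic boundary $\partial_pQ$, we have $u\le v$ in $Q$.

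Let $\Omega$ be bounded and open and $f\in C(\partial\Omega)$. The upper class of $f$ consists of the $P$-superparabolic functions in $\Omega$ that are bounded below and have lower limit at least $f(\zeta)$ at each $\zeta\in\partial\Omega$. Its pointwise infimum is denoted by $\overline H_f$. A point $z\in\partial\Omega$ is \emph{regular} if $\overline H_f$ has limit $f(z)$ at $z$ for every $f\in C(\partial\Omega)$.

\subsection{Capacity and thickness}
On compact sets, thermal capacity is monotone, countably subadditive, and continuous along decreasing sequences, and $\capacity(\overline Q_r)=Cr^d$. Replacing $\Gamma_{1/4}$ by $G_a$ in its definition gives a comparable quantity. For these facts see \cite{L75} and \cite[Lemma~2.3]{JKL}. Consequently, if $\mu$ is supported on a compact set $K$ and $G_a\mu\le1$, then for Borel sets $B$
\begin{equation}\label{mucap}
\mu(B)\le C\capacity(K\cap B),\qquad\mu(Q_r(z))\le Cr^d,
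\end{equation}
where $C=C(d,a)$. We also recall from \cite[Theorem~7.55]{Watson} that
\begin{equation}\label{flat}
\capacity(\{t\}\times S)=\abs S\qquad\text{for compact }S\subset\R^d.
\end{equation}

Let $P$ be linear and $K$ compact. Take the infimum of all nonnegative $P$-superparabolic functions on $\R^{d+1}$ that are at least $1$ on $K$. Its lower semicontinuous regularization is the balayage $\bal_K$, which takes values in $[0,1]$ and increases with $K$. For $P=P_a$ we have $\bal_K=\Gamma_a\mu_K$, where the equilibrium measure $\mu_K$ is supported on $K$ \cite[Chapter~7]{Watson}.

We say that $E$ is \emph{$P$-thick} at $z$ if
\begin{equation}\label{thick}
\sup\{\bal_K(z):K\subset E\cap Q_r(z),\ K\text{ compact}\}=1\qquad\text{for all }r>0,
\end{equation}
and \emph{$P$-thin} otherwise. By \cite[Proposition~2.9]{JKL}, a point $z\in\partial\Omega$ is regular exactly when $\Omega^\complement$ is $P$-thick at $z$.

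\subsection{Pointwise tests}
For $z=(t,x)$ and $k,\ell\ge1$, let $A_k^\ell(z)$ be the set of $(\tau,\xi)\in\overline Q_{1/2}(z)$ such that
\[
4^{-k-1}\le t-\tau\le4^{-k},\qquad(\ell-1)\log4\le\frac{\abs{x-\xi}^2}{t-\tau}\le\ell\log4.
\]
On this set $G_a(z-\cdot)\asymp2^{kd}4^{-a\ell}$. The double series of \cite{L75,LTU,JKL} is
\[
\sW^{(a)}(E,z)=\sum_{k,\ell\ge1}2^{kd}4^{-a\ell}\capacity(E\cap A_k^\ell(z)).
\]
It is nonincreasing in $a$. If $2^{-k-1}<r\le2^{-k}$, then $Z_r(z)$ is covered by the four sets $A_j^\ell(z)$ with $j\in\{k,k+1\}$ and $\ell\in\{1,2\}$. Hence
\begin{equation}\label{WtoW}
W(E,z)=\infty\quad\Longrightarrow\quad\sW^{(a)}(E,z)=\infty\ \text{ for all }a>0.
\end{equation}

\begin{theorem}[{\cite[Theorems~1.6 and~5.1]{JKL}}]\label{thm:JKL}
Let $P$ be of type \textup{(D)} or \textup{(N)}, let $\Omega$ be bounded and open, and let $z\in\partial\Omega$.
\begin{enumerate}
\item[(a)] If $\sW^{(b_0)}(\Omega^\complement,z)=\infty$, then $z$ is regular. The rate at which $\overline H_f$ tends to $f(z)$ at $z$ has a bound that depends on $P$ only through the constants in \eqref{gauss}.
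\item[(b)] If $z$ is regular, then $\sW^{(a_0)}(\Omega^\complement,z)=\infty$.
\end{enumerate}
In particular, $z$ is regular for $P_a$ if and only if $\sW^{(a)}(\Omega^\complement,z)=\infty$.
\end{theorem}

The following extension is proved in Appendix~\ref{secA}.

\begin{lemma}\label{lem:Q}
Let $P$ be of type \textup{(Q)} and $z\in\partial\Omega$. If $\sW^{(b_0)}(\Omega^\complement,z)=\infty$, then $z$ is regular. If $\sW^{(a_0)}(\Omega^\complement,z)<\infty$, then $z$ is irregular.
\end{lemma}

\section{Auxiliary estimates}\label{sec3}
Constants in this section depend only on $d$ and $a$.

\subsection{A positive definite kernel supported in a paraboloid}
Denote the Fourier variables by $(\tau,\xi)$, and set
\[
\mathfrak m(\tau,\xi)=\frac{\abs\xi^2}{\tau^2+\abs\xi^4},\qquad
\mathcal E(\mu)=\int\mathfrak m\,\abs{\hat\mu}^2\,d\tau\,d\xi.
\]
We construct a kernel that vanishes outside a paraboloid and whose energy is comparable to that of the heat kernel.

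Choose a smooth radial function $\eta\ge0$ on $\R^{d+4}$, not identically zero and supported in $B_{1/4}$. For $x\in\R^d$ put $\phi(x)=(\eta*\eta)(x,0)$, and normalize $\eta$ so that $\int_{\R^d}\phi=1$. Define
\[
J(t,x)=t^{-d/2}\phi(x/\sqrt t)\,\one_{\{t>0\}}.
\]
Then $0\le J\le C\Pi$, and $J$ vanishes unless $\abs x\le\frac12\sqrt t$. Since $\hat\eta$ is real and radial, $\hat\eta^2=g(\abs\cdot^2)$, where $g\ge0$ is continuous and rapidly decreasing. Integration over the last four frequency variables gives
\[
\hat\phi(\xi)=(2\pi)^{-4}\int_{\R^4}g(\abs\xi^2+\abs y^2)\,dy=\psi(\abs\xi^2),\qquad
\psi(s)=c\int_s^\infty(u-s)g(u)\,du.
\]
Thus $\psi\in C^2([0,\infty))$, $\psi(0)=1$, $\psi''=cg\ge0$, and $\psi,\psi',\psi''$ decrease rapidly.

\begin{lemma}\label{lem:energy}
For every bounded, compactly supported $f\ge0$,
\[
\ip{\Gamma_af}f\asymp\mathcal E(f)\asymp\ip{Jf}f.
\]
If $\Gamma_a\mu\le1$, then $\mathcal E(\mu)\le C\norm\mu$.
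\end{lemma}

\begin{proof}
Let $T$ be $J$ or $\Gamma_a$. For $t>0$ the spatial Fourier transform of $T$ is $q(t\abs\xi^2)$, where $q=\psi$ or $q(s)=e^{-s/(4a)}$. Apply Plancherel's theorem in $x$, and then in $t$ for each $\xi\ne0$. Taking real parts, we get
\[
\ip{Tf}f=c\int\abs\xi^{-2}\,\tilde q(\tau/\abs\xi^2)\,\abs{\hat f}^2\,d\tau\,d\xi,
\]
where
\[
\tilde q(\omega)=\int_0^\infty q(s)\cos(\omega s)\,ds=\int_0^\infty q''(s)\,\frac{1-\cos(\omega s)}{\omega^2}\,ds.
\]
In both cases $q''\ge0$ and $q''\not\equiv0$. Hence $\tilde q$ is continuous and positive, and $\omega^2\tilde q(\omega)\to\int q''>0$ as $\abs\omega\to\infty$. So $\tilde q(\omega)\asymp(1+\omega^2)^{-1}$, which gives the first assertion.

Let $\varrho_\epsilon=\one_{Q_\epsilon}/\abs{Q_\epsilon}$. If $\Gamma_a\mu\le1$, then $\Gamma_a(\varrho_\epsilon*\mu)\le1$, and so $\mathcal E(\varrho_\epsilon*\mu)\le C\norm\mu$. Now let $\epsilon\downarrow0$ and use Fatou's lemma.
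\end{proof}

\subsection{Measures with bounded potential}
Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For a kernel $T$ and $\delta>0$, put $T^\delta(t,x)=\chi(t/\delta)T(t,x)$.

\begin{lemma}\label{lem:cancel}
Suppose $\Gamma_a\mu\le1$. There is a function $\omega_\mu$, with $\omega_\mu(\delta)\to0$ as $\delta\downarrow0$, such that
\[
\ip{\Gamma_a^\delta\mu'}\mu\le C\ip{\Pi^\delta\mu'}\mu+\omega_\mu(\delta)\norm{\mu'}^{1/2}
\]
for every measure $\mu'$ with $\Gamma_a\mu'\le1$.
\end{lemma}

\begin{proof}
Let $D=\Gamma_a-J$ and $q(s)=e^{-s/(4a)}-\psi(s)$. Then $q(0)=0$, so $\abs{q(s)}\le Cs$. For $\xi\ne0$,
\[
\widehat{D^\delta}(\tau,\xi)=\abs\xi^{-2}\int_0^\infty p(s)e^{-is\tau/\abs\xi^2}\,ds,\qquad
p(s)=q(s)\chi(s/\sigma),\quad\sigma=\delta\abs\xi^2.
\]
We have $p(0)=0$, $p'(0)=q'(0)$, $\norm p_1\le\norm q_1$, and
\[
\norm{p''}_1\le\norm{q''}_1+2\norm{q'}_\infty\norm{\chi'}_1+C\sigma^{-2}\int_\sigma^{2\sigma}\abs q\le C.
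\]
Two integrations by parts show that $\abs{\int_0^\infty p(s)e^{-is\omega}ds}\le C(1+\omega^2)^{-1}$. Therefore $\abs{\widehat{D^\delta}}\le C\mathfrak m$, uniformly in $\delta$. Also $\abs{\widehat{D^\delta}}\le\norm{D^\delta}_1\le4\delta$.

For $0<\epsilon<\delta$, the difference $D^\delta-D^\epsilon$ is a Schwartz function, so
\[
\ip{(D^\delta-D^\epsilon)\mu'}\mu=c\int\bigl(\widehat{D^\delta}-\widehat{D^\epsilon}\bigr)\,\widehat{\mu'}\,\overline{\hat\mu}.
\]
We may let $\epsilon\downarrow0$ by dominated convergence, using $\abs D\le C\Gamma_a$ on the left and $\mathcal E(\mu),\mathcal E(\mu')<\infty$ on the right. The Cauchy--Schwarz inequality and Lemma~\ref{lem:energy} give
\[
\abs{\ip{D^\delta\mu'}\mu}\le C\norm{\mu'}^{1/2}\Bigl(\int\min\{\mathfrak m,\delta\}\,\abs{\hat\mu}^2\Bigr)^{1/2}.
\]
The last integral tends to $0$ with $\delta$. Since $\Gamma_a^\delta\le C\Pi^\delta+D^\delta$, the lemma follows.
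\end{proof}

\begin{lemma}\label{lem:self}
If $\Gamma_a\mu\le1$ everywhere and $\Gamma_a\mu=1$ $\mu$-almost everywhere, then
\[
\norm\mu\le C\ip{\Pi\mu}\mu.
\]
\end{lemma}

\begin{proof}
Suppose $\Gamma_a\mu(z)=1$, and put $z_r=z+(2r^2,0)$. Then
\[
1\ge\Gamma_a\mu(z_r)\ge cr^{-d}\mu(Q_r(z))+\int_{Q_r(z)^\complement}\Gamma_a(z_r-\zeta)\,d\mu(\zeta).
\]
By Fatou's lemma, the last integral has lower limit at least $1$ as $r\downarrow0$. Hence $r^{-d}\mu(Q_r(z))\to0$. By \eqref{mucap} and dominated convergence,
\begin{equation}\label{dens}
\lim_{r\downarrow0}\int r^{-d}\mu(Q_r(z))\,d\mu(z)=0.
\end{equation}

We claim that
\[
J*\varrho_\epsilon*\varrho_\epsilon\le C\Pi+C\epsilon^{-d}\one_{Q_{20\epsilon}}.
\]
On $Q_{20\epsilon}$ this follows from $\int_{Q_{22\epsilon}}J\le C\epsilon^2$. If $z=(t,x)\notin Q_{20\epsilon}$ and $J(z+w)\ne0$ for some $w\in Q_{2\epsilon}$, then $t>320\epsilon^2$. In that case $\abs x\le\frac12\sqrt t+3\epsilon<\sqrt t$ and $J(z+w)\le Ct^{-d/2}$, which proves the claim.

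Let $\mu_\epsilon=\varrho_\epsilon*\mu$. Lower semicontinuity of $\Gamma_a$, Lemma~\ref{lem:energy}, the claim, and \eqref{dens} give
\[
\norm\mu=\ip{\Gamma_a\mu}\mu\le\liminf_{\epsilon\downarrow0}\ip{\Gamma_a\mu_\epsilon}{\mu_\epsilon}
\le C\liminf_{\epsilon\downarrow0}\ip{J\mu_\epsilon}{\mu_\epsilon}\le C\ip{\Pi\mu}\mu.\qedhere
\]
\end{proof}

\subsection{A bilinear estimate for Frostman measures}
The measures in the next proposition may have infinite energy. This is what allows us to pass from capacity to Hausdorff measure.

\begin{proposition}\label{prop:bilinear}
Suppose $\mu(Q_r(z))\le r^d$ and $\nu(Q_r(z))\le r^d$ for all $z$ and $r$. Then
\[
\ip{G_a\mu}\nu\le C\ip{\Pi\mu}\nu+C\sqrt{\norm\mu\,\norm\nu}.
\]
\end{proposition}

\begin{proof}
A parabolic dilation by $R$, combined with multiplication of both measures by $R^d$, preserves the hypothesis and multiplies each term by $R^d$. We may therefore assume that $\mu$ and $\nu$ are supported in $Q_1$. Put $M=\sqrt{\norm\mu\,\norm\nu}$, $r_k=4^{-k}$, and $\Psi_k=\one_{Q_{r_k}}/\abs{Q_{r_k}}$. Fix $n\ge1$; no constant will depend on $n$. For integers $k\le n$ define
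\[
\mu_k=\Psi_k*\dots*\Psi_n*\mu,\qquad\nu_k=\Psi_k*\dots*\Psi_n*\nu,\qquad
\sigma_k=\sqrt{\mu_k\nu_k},
\]
and let $S_k=\int\sigma_k$. The growth hypothesis and the Cauchy--Schwarz inequality give
\begin{equation}\label{sigma}
\sigma_k\le Cr_k^{-2},\qquad\Psi_{k-1}*\sigma_k\le\sigma_{k-1},\qquad S_k\le S_{k-1}\le M.
\end{equation}

\subsubsection*{Step 1. Decrease of the Hellinger affinity.}
Set
\[
V_k(z,\zeta)=\Bigl(\sqrt{\nu_k(z)\mu_k(\zeta)}-\sqrt{\mu_k(z)\nu_k(\zeta)}\Bigr)^2.
\]
For $X,Y\ge0$ we have $X^2\le2XY+(X-Y)^2$ and $XY\le2X^2+(X-Y)^2$. Hence
\begin{equation}\label{swap}
\begin{aligned}
\nu_k(z)\mu_k(\zeta)&\le2\sigma_k(z)\sigma_k(\zeta)+V_k(z,\zeta),\\
\sigma_k(z)\sigma_k(\zeta)&\le2\nu_k(z)\mu_k(\zeta)+V_k(z,\zeta).
\end{aligned}
\end{equation}
We show that the errors are summable over all scales:
\begin{equation}\label{hell}
\sum_{k=0}^nr_k^{-d}\iint\Bigl(1+\frac{\abs{z-\zeta}}{r_k}\Bigr)^{-d-1}V_k(z,\zeta)\,dz\,d\zeta\le CM.
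\end{equation}

Let $m\ge1$, $j=k-m$, and $\Theta=\Psi_j*\dots*\Psi_{k-1}$. Then $\mu_j=\Theta*\mu_k$ and $\nu_j=\Theta*\nu_k$. Expanding the square and using \eqref{sigma}, we find
\begin{align*}
\frac12\iint\Theta(w-z)\Theta(w-\zeta)V_k(z,\zeta)\,dz\,d\zeta
&=\sigma_j(w)^2-(\Theta*\sigma_k)(w)^2\\
&\le Cr_j^{-2}\bigl(\sigma_j(w)-\Theta*\sigma_k(w)\bigr).
\end{align*}
Since $\sum_{i>j}r_i=r_j/3$, we have $\Theta=\abs{Q_{r_j}}^{-1}$ on $Q_{r_j/2}$. Thus
\[
\int\Theta(w-z)\Theta(w-\zeta)\,dw\ge cr_j^{-d-2}\qquad\text{when }\abs{z-\zeta}<r_j/4.
\]
Integration in $w$ gives
\[
r_k^{-d}\iint_{\abs{z-\zeta}<4^{m-1}r_k}V_k\le C4^{md}(S_{k-m}-S_k).
\]
By telescoping, $\sum_{k=0}^n(S_{k-m}-S_k)\le mM$. The left side of \eqref{hell} is therefore at most $C\sum_{m\ge1}4^{-m(d+1)}4^{md}mM\le CM$.

\subsubsection*{Step 2. One density for all scales.}
For $0\le k\le n$ let $\beta_k=\sigma_k-\Psi_k*\sigma_{k+1}$, with the convention $\sigma_{n+1}=0$. Then $0\le\beta_k\le Cr_k^{-2}$, $\sum_k\int\beta_k=S_0\le M$, and
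\[
\sigma_k=\beta_k+\sum_{i=k+1}^n\Psi_k*\dots*\Psi_{i-1}*\beta_i.
\]
Define
\[
f_k=\sum_{i=k}^n\Psi_i*\beta_i,\qquad f=f_0,
\]
with $f_k=0$ for $k>n$. The function $f$ is bounded and supported in $Q_4$.

Call two measures \emph{$s$-close} if they are the marginals of a measure carried by $\{(z,z'):\abs{z-z'}<s\}$. Comparing the last two displays term by term, we see that $f_k$ and $\sigma_k$ are $3r_k$-close for $0\le k\le n$. The same is true of $\mu$ and $\mu_k$, and of $\nu$ and $\nu_k$. In particular,
\[
\int_{Q_{r_k}(z)}f_k\le\int_{Q_{4r_k}(z)}\sigma_k\le Cr_k^d.
\]
Since also $f-f_k\le C\sum_{i<k}r_i^{-2}\le Cr_k^{-2}$, we obtain
\begin{equation}\label{fgrowth}
\Psi_k*f\le Cr_k^{-2}\qquad(0\le k\le n).
\end{equation}

\subsubsection*{Step 3. Decomposition of the kernels.}
Write $G=G_a$. For $T\in\{G,J\}$ and $k\ge0$ put
\[
T_{[k]}=T\,\one_{\{(50r_k)^2<t\le(200r_k)^2\}},\qquad
T_{[k]}'(z)=\sup_{Q_{6r_k}(z)}T_{[k]},\qquad T_{[k]}''(z)=\sup_{Q_{12r_k}(z)}T_{[k]}.
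\]
Then $T=\sum_{k\ge0}T_{[k]}$ on $Q_8$. If $\alpha$ is $3r_k$-close to $\tilde\alpha$ and $\gamma$ is $3r_k$-close to $\tilde\gamma$, the triangle inequality gives
\begin{equation}\label{move}
\ip{T_{[k]}\alpha}\gamma\le\ip{T_{[k]}'\tilde\alpha}{\tilde\gamma},\qquad
\ip{T_{[k]}'\alpha}\gamma\le\ip{T_{[k]}''\tilde\alpha}{\tilde\gamma}.
\end{equation}
The kernel $T_{[k]}''$ vanishes unless $(48r_k)^2<t<(201r_k)^2$, and these intervals have bounded overlap. From $\abs{x+y}^2\ge\frac12\abs x^2-\abs y^2$ we get $G_{[k]}''\le CG_{a/4}$. Where $J_{[k]}''\ne0$ we have $\abs x\le\frac12\sqrt t+18r_k<\sqrt t$. Consequently
\begin{equation}\label{fat}
\sum_kG_{[k]}''\le CG_{a/4},\qquad\sum_kJ_{[k]}''\le C\Pi,\qquad
T_{[k]}'(z)\le Cr_k^{-d}\Bigl(1+\frac{\abs z}{r_k}\Bigr)^{-d-1}.
\end{equation}

\subsubsection*{Step 4. Conclusion.}
By \eqref{move}, \eqref{swap}, \eqref{hell}, and \eqref{fat},
\begin{align*}
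\sum_{k=0}^n\ip{G_{[k]}\mu}\nu
&\le\sum_{k=0}^n\ip{G_{[k]}'\mu_k}{\nu_k}
\le2\sum_{k=0}^n\ip{G_{[k]}'\sigma_k}{\sigma_k}+CM\\
&\le2\sum_{k=0}^n\ip{G_{[k]}''f_k}{f_k}+CM
\le C\ip{G_{a/4}f}f+CM.
\end{align*}
By Lemma~\ref{lem:energy}, this is at most $C\ip{Jf}f+CM$.

We now return from $f$ to $\mu$ and $\nu$. Since $\Psi_i$ is even and $\norm{J_{[k]}}_1\le Cr_k^2$, \eqref{fgrowth} gives
\begin{align*}
\ip{Jf}f-\sum_{k=0}^n\ip{J_{[k]}f_k}{f_k}
&\le\sum_{k\ge0}\bigl(\ip{J_{[k]}(f-f_k)}f+\ip{J_{[k]}f}{f-f_k}\bigr)\\
&\le2\sum_{i=0}^n\norm{\beta_i}_1\norm{\Psi_i*f}_\infty\sum_{k>i}\norm{J_{[k]}}_1\le CM.
\end{align*}
Using \eqref{move}, \eqref{swap}, \eqref{hell}, and \eqref{fat} once more,
\begin{align*}
\sum_{k=0}^n\ip{J_{[k]}f_k}{f_k}
&\le\sum_{k=0}^n\ip{J_{[k]}'\sigma_k}{\sigma_k}
\le2\sum_{k=0}^n\ip{J_{[k]}'\mu_k}{\nu_k}+CM\\
&\le2\sum_{k=0}^n\ip{J_{[k]}''\mu}\nu+CM\le C\ip{\Pi\mu}\nu+CM.
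\end{align*}
Combining these estimates and letting $n\to\infty$ proves the proposition.
\end{proof}

\section{The almost everywhere Wiener criterion and applications}\label{sec4}

\subsection{The exceptional set}
\begin{proposition}\label{prop:null}
For every $E\subset\R^{d+1}$ and $a>0$, the set
\[
\Sigma_a(E)=\{z:E\text{ is $P_a$-thick at }z\text{ and }W(E,z)<\infty\}
\]
is Borel and has zero $\cH^d$-measure.
\end{proposition}

\begin{proof}
A compact subset of $Q_r(z)$ or $Z_r(z)$ remains inside when $(r,z)$ is slightly changed. Hence the supremum in \eqref{thick} and $\capacity(E\cap Z_r(z))$ are lower semicontinuous in $(r,z)$. It follows that $W_R(E,\cdot)$ is a Borel function and $\Sigma_a(E)$ is a Borel set.

Suppose $\cH^d(\Sigma_a(E))>0$. Constants below depend only on $d$ and $a$, and $\epsilon>0$ will be small in terms of them. Since $W_R(E,z)\to0$ as $R\downarrow0$ for each $z\in\Sigma_a(E)$, there is $R\in(0,1)$ such that
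\[
\{z\in\Sigma_a(E):W_R(E,z)\le\epsilon\}
\]
has positive measure. Frostman's lemma is valid for Borel subsets of complete separable metric spaces \cite{How}. So this set contains a compact set $F$, of diameter less than $R/4$, that carries a measure $\nu\ne0$ with $\nu(Q_r(z))\le r^d$ for all $z$ and $r$.

Let $n>4/R$. For each $z\in F$, thickness provides a compact subset of $E\cap Q_{1/n}(z)$ whose balayage exceeds $1-1/n$ at $z$, and hence near $z$. A finite union $K_n$ of these sets has an equilibrium measure $\mu_n$ with
\begin{equation}\label{eqm}
\Gamma_a\mu_n\le1\ \text{ in }\R^{d+1},\qquad\Gamma_a\mu_n>1-1/n\ \text{ on }F.
\end{equation}
If $z-\zeta=(s,y)$ and $\abs y^2<s$, then $\zeta\in Z_r(z)$ for $\sqrt s<r<\sqrt{2s}$. By Tonelli's theorem and \eqref{mucap}, for all $\delta>0$,
\begin{equation}\label{PiW}
\Pi^\delta\mu_n(z)\le C\int_0^{2\sqrt\delta}\frac{\mu_n(Z_r(z))}{r^{d+1}}\,dr\le CW_{2\sqrt\delta}(E,z).
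\end{equation}
Each point of $K_n$ is within $R/2$ of each point of $F$. Taking $\delta=R^2/4$, we get
\begin{equation}\label{Pieps}
\Pi\mu_n\le C\epsilon\qquad\text{on }F.
\end{equation}

\subsubsection*{Step 1. The measures $\mu_n$ have a nonzero limit.}
By \eqref{mucap}, Proposition~\ref{prop:bilinear} applies to $c\mu_n$ and $\nu$. Together with \eqref{eqm} and \eqref{Pieps}, it gives
\[
\tfrac12\norm\nu\le\ip{\Gamma_a\mu_n}\nu\le C\epsilon\norm\nu+C\sqrt{\norm{\mu_n}\,\norm\nu}.
\]
For small $\epsilon$ it follows that $\norm{\mu_n}\ge c\norm\nu$. Also $\norm{\mu_n}\le C$ by \eqref{mucap}. A subsequence therefore converges weakly to a measure $\mu\ne0$, which is supported on $F$. By lower semicontinuity of the kernels,
\[
\Gamma_a\mu\le1\ \text{ in }\R^{d+1},\qquad\Pi\mu\le C\epsilon\ \text{ on }F.
\]

\subsubsection*{Step 2. The potential does not drop in the limit.}
By \eqref{eqm}, Lemma~\ref{lem:cancel}, and \eqref{PiW},
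\[
(1-1/n)\norm\mu\le\ip{(\Gamma_a-\Gamma_a^\delta)\mu_n}\mu+C\int W_{2\sqrt\delta}(E,z)\,d\mu(z)+C\omega_\mu(\delta).
\]
The kernel $\Gamma_a-\Gamma_a^\delta$ is bounded and continuous. Along the subsequence, the first term on the right therefore converges to a number not exceeding $\ip{\Gamma_a\mu}\mu$. The other two terms do not depend on $n$ and tend to $0$ with $\delta$; for the integral, use dominated convergence and $W_R(E,\cdot)\le\epsilon$ on $F$. Hence $\norm\mu\le\ip{\Gamma_a\mu}\mu$, so $\Gamma_a\mu=1$ $\mu$-almost everywhere.

Lemma~\ref{lem:self} now gives $\norm\mu\le C\ip{\Pi\mu}\mu\le C\epsilon\norm\mu$. For small $\epsilon$ this contradicts $\mu\ne0$.
\end{proof}

Put $\Sigma(E)=\bigcup_{n\ge1}\Sigma_{1/n}(E)$. This is a Borel set of zero $\cH^d$-measure.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from \eqref{WtoW}, Theorem~\ref{thm:JKL}(a), and Lemma~\ref{lem:Q}.

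For (ii), let $\Sigma=\partial\Omega\cap\Sigma(\Omega^\complement)$, and suppose $z\notin\Sigma$ is regular for $P$. By Theorem~\ref{thm:JKL}(b) or Lemma~\ref{lem:Q}, $\sW^{(a_0)}(\Omega^\complement,z)=\infty$. Choose $n$ with $1/n<a_0$. Then $\sW^{(1/n)}(\Omega^\complement,z)=\infty$, so $z$ is regular for $P_{1/n}$; that is, $\Omega^\complement$ is $P_{1/n}$-thick at $z$. Since $z\notin\Sigma_{1/n}(\Omega^\complement)$, we must have $W(\Omega^\complement,z)=\infty$.
\end{proof}

\subsection{Applications}
\begin{proof}[Proof of Corollary~\ref{cor:LSW}]
The first assertion is contained in Theorem~\ref{thm:main}. The set $\Sigma$ can be covered by cylinders $Q_{r_i}(z_i)$ with $r_i\le1$ and $\sum r_i^d$ arbitrarily small. Their projections to $\R^d$ have total measure at most $C\sum r_i^d$. Their projections to the time axis have total length at most $2\sum r_i^2$, which is at most $2\sum r_i^d$ when $d\le2$.
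\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bilip}]
Each $\Phi(t,\cdot)$ has open and closed image, so $\mathsf T$ is a bijection. Its inverse satisfies \eqref{bilip} with $N^2$ in place of $N$. Thus $\mathsf T$ is bi-Lipschitz and preserves $\cH^d$-null sets. Moreover, $\capacity(\mathsf TK)\asymp\capacity(K)$ for compact $K$, by \cite[Lemma~4.10]{JKL}.

If $\mathsf Tz=(t,y)$, then $\mathsf T(Z_r(z))\subset(t-r^2,t-r^2/2)\times B_{2Nr}(y)$. For small $r$, this box is covered by the sets $A_k^\ell(\mathsf Tz)$ with $2^{-k}\asymp r$ and $\ell\le C(N)$. Hence $W(\Omega^\complement,z)=\infty$ implies $\sW^{(b)}(\mathsf T(\Omega)^\complement,\mathsf Tz)=\infty$ for every $b>0$, and then $\mathsf Tz$ is regular for every admissible operator. By Theorem~\ref{thm:main}(ii), this applies whenever $z\notin\Sigma(\Omega^\complement)$ is regular for $P$. The same argument for $\mathsf T^{-1}$ gives the converse when $\mathsf Tz\notin\Sigma(\mathsf T(\Omega)^\complement)$.
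\end{proof}

\begin{corollary}\label{cor:thin}
Let $E\subset\R^{d+1}$ be arbitrary and $z\notin\Sigma(E)$. For every linear admissible $P$, the set $E$ is $P$-thin at $z$ if and only if $W(E,z)<\infty$.
\end{corollary}

\begin{proof}
Write $z=(t,x)$. By \cite[Lemma~2.11]{JKL}, $\bal_K(z)$ is the supremum of $\bal_{K'}(z)$ over compact sets $K'\subset K\cap\{\tau<t\}$. Consider compact sets $K$ with
\[
z\in K\subset(E\cap\{\tau<t\}\cap Q_1(z))\cup\{z\}.
\]
For such $K$, the point $z$ lies on the boundary of $Q_2(z)\setminus K$, so Theorem~\ref{thm:JKL} applies to thickness of $K$ at $z$. If $K$ is thick at $z$ for some operator, so is $E$.

If $W(E,z)=\infty$, choose $r_k\in(2^{-k-1},2^{-k}]$ with $\sum_k2^{kd}\capacity(E\cap Z_{r_k}(z))=\infty$. Form $K$ from $z$ and compact subsets of $E\cap Z_{r_k}(z)$ having at least half the capacity. Then $\sW^{(b_0)}(K,z)=\infty$, so $E$ is $P$-thick at $z$.

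If $E$ is $P$-thick at $z$, form $K$ from $z$ and compact sets $K_j\subset E\cap Q_{1/j}(z)\cap\{\tau<t\}$ with $\bal_{K_j}(z)\to1$. Then $K$ is $P$-thick at $z$, and hence $P_{1/n}$-thick for large $n$. The same holds for $E$, and $z\notin\Sigma_{1/n}(E)$ gives $W(E,z)=\infty$.
\end{proof}

\section{Sharpness of the exceptional set}\label{sec5}
Both examples come from one construction. Let $\mathcal F_j$, $j\ge1$, be finite families of disjoint compact boxes of diameter at most $\sqrt d\,\ell_j$. Assume that each box of $\mathcal F_{j+1}$ lies in a box of $\mathcal F_j$, and that each box of $\mathcal F_j$ contains one of $\mathcal F_{j+1}$. Put $r_j=j\ell_j$ and assume $r_{j+1}\le r_j/4$. To a box $I\in\mathcal F_j$ with center $z_I$ attach the horizontal disc
\[
O_I=z_I+\{-r_j^2\}\times\overline B_{r_j}\bigl(r_j\sqrt{\log j}\;e_1\bigr).
\]
Let
\[
F=\bigcap_j\bigcup_{I\in\mathcal F_j}I,\qquad E=F\cup\bigcup_j\bigcup_{I\in\mathcal F_j}O_I.
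\]
The set $E$ is compact and Lebesgue null. Choose $R$ with $E\subset Q_{R-1}$, and put $\Omega=Q_R\setminus E$. Then $F\subset\partial\Omega$. For $z\in F$, let $I_j(z)$ be the box of $\mathcal F_j$ containing $z$, and let $p_I(z)$ be the integral of $G_a(z-\cdot)$ over $O_I$ with respect to $d$-dimensional Lebesgue measure.

\begin{lemma}\label{lem:ex}
Suppose $\capacity(F)=0$ and, for all $a>0$ and $z\in F$,
\begin{equation}\label{others}
\sum_j\ \sum_{I\in\mathcal F_j,\ I\ne I_j(z)}p_I(z)<\infty.
\end{equation}
Then every point of $F$ is a Petrowsky point of $\Omega$.
\end{lemma}

\begin{proof}
Seen from $z\in F$, the disc $O_{I_j(z)}$ lies at time lag $r_j^2(1+O(j^{-2}))$ and at spatial distance $r_j(\sqrt{\log j}+O(1))$. Hence
\[
p_{I_j(z)}(z)=j^{-a+o(1)}\qquad(j\to\infty).
\]
For $j\ge j_0$, say, these discs lie in $Q_{1/2}(z)$, and each $A_k^\ell(z)$ meets at most one of them. The sets $A_k^\ell(z)$ have bounded overlap. By \eqref{flat}, monotonicity, and subadditivity,
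\[
c\sum_{j\ge j_0}p_{I_j(z)}(z)\le\sW^{(a)}(\Omega^\complement,z)\le C\sum_j\sum_{I\in\mathcal F_j}p_I(z).
\]
So $\sW^{(a)}(\Omega^\complement,z)$ is infinite for $a<1$ and finite for $a>1$. Apply Theorem~\ref{thm:JKL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In both parts $\ell_1=1$, and integers $M_2,M_3,\dots$ are chosen successively, each large enough for the requirements above and below. Each $p_I(z)$ is finite, so only large $j$ matter in \eqref{others}.

(i) Let $\mathcal F_1=\{\{0\}\times[0,1]^d\}$. Divide each cube of $\mathcal F_{j-1}$ into $M_j^d$ cubes of side $s_j=\ell_{j-1}/M_j$. Let $\mathcal F_j$ consist of the concentric cubes of side $\ell_j=s_j/j^2$. Their centers are at least $s_j=jr_j$ apart. For large $j$ and $z\in F$, the discs $O_I$ with $I\ne I_j(z)$ are disjoint, have time lag $r_j^2$, and lie at spatial distance at least $jr_j/2$ from $z$. The inner sum in \eqref{others} is thus at most $Ce^{-cj^2}$. Also $\capacity(F)=0$ by \eqref{flat}, so Lemma~\ref{lem:ex} applies.

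The natural probability measure on $F$ gives mass $\theta_j\ell_j^d$ to each cube of $\mathcal F_j$, where $\theta_j=(j!)^{2d}$ does not depend on the $M_i$. Choose $M_j$ so large that $h(r)\ge\theta_{j+1}r^d$ for $r\le\ell_j$. If $j\ge2$ and $\ell_{j+1}\le r<\ell_j$, a set of diameter $r$ meets at most $C(r/\ell_{j+1})^d$ cubes of $\mathcal F_{j+1}$. Its mass is therefore at most $C\theta_{j+1}r^d\le Ch(r)$. The mass distribution principle gives $\cH^h(F)>0$.

(ii) Let $\mathcal F_1=\{[0,1]\times[0,1]^d\}$. Each box of $\mathcal F_{j-1}$ is the product of an interval of length $\ell_{j-1}^2$ and a cube of side $\ell_{j-1}$. Put $\ell_j=\ell_{j-1}M_j^{-d}$ and $s_j=\ell_{j-1}M_j^{-2}$. Divide the interval into $M_j^{2d}$ intervals of length $\ell_j^2$. Divide the cube into $M_j^{2d}$ cubes of side $s_j$, and shrink each about its center to side $\ell_j$. Match the intervals with the small cubes bijectively, and let $\mathcal F_j$ consist of the resulting products.

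At each stage the time intervals cover $[0,1]$, so $F$ projects onto $[0,1]$ by compactness. There are $\ell_j^{-2}$ boxes in $\mathcal F_j$, and hence $\capacity(F)\le C\ell_j^{d-2}\to0$. The spatial centers of these boxes form an $s_j$-separated subset of $[0,1]^d$. Since $r_j/s_j=jM_j^{2-d}$ and $d\ge3$, we may require $jr_j\le s_j$. By the bound $G_a(t,x)\le C\abs x^{-d}$, the inner sum in \eqref{others} is then, for large $j$, at most
\[
C(r_j/s_j)^d\log(2/s_j)=C(jM_j^{2-d})^d\log(2M_j^2/\ell_{j-1}).
\]
This is at most $Cj^{-2}$ if $M_j$ is large enough. Lemma~\ref{lem:ex} completes the proof.
\end{proof}

\appendix
\section{Pointwise tests for quasilinear operators}\label{secA}
Let $P$ be of type (Q). If $p\ne0$, $q\cdot p\ge\lambda\abs p^2$, and $\abs q\le\Lambda\abs p$, then the matrix
\[
\mathbf A=\abs p^{-2}\bigl((q\cdot p)I+qp^\top-pq^\top\bigr)
\]
satisfies \eqref{ell} and $\mathbf Ap=q$. Hence, for any $u$ and $v$, the difference $Pu-Pv$ equals an operator of type (D), with the same $\lambda$ and $\Lambda$, applied to $u-v$. The maximum principle and the H\"older and Caccioppoli estimates therefore apply to solutions and to their differences. In particular, continuous weak supersolutions are $P$-superparabolic, and locally uniform limits of $P$-caloric functions are $P$-caloric. The initial and boundary value problems below are solvable by the theory of monotone operators \cite[Chapter~2]{Lions}. The next two lemmas adapt the comparison and penalization arguments of \cite{JKL}.

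\begin{lemma}\label{lem:comp}
Let $w$ be bounded and $P$-caloric in $\Omega$, with upper limit at most $f(\zeta)$ at each $\zeta\in\partial\Omega$. Then $w\le\overline H_f$.
\end{lemma}

\begin{proof}
We may assume $\Omega\subset\{t>0\}$. Suppose a function $v$ in the upper class of $f$ is smaller than $w$ somewhere. For small $\epsilon>0$, the function $v-w+\epsilon t$ attains a negative minimum $m$ at some $z^\circ\in\Omega$. Then $\tilde w=w+m-\epsilon t$ satisfies $\tilde w\le v$, $\tilde w(z^\circ)=v(z^\circ)$, and $P\tilde w=-\epsilon$. In a cylinder $Q\Subset\Omega$ containing $z^\circ$, solve $Pu=0$ with $u=\tilde w$ on $\partial_pQ$. The difference $u-\tilde w$ solves a linear equation with right side $\epsilon$ and zero data. It is thus continuous in $\overline Q$ and positive in $Q$. This contradicts $u(z^\circ)\le v(z^\circ)$.
\end{proof}

\begin{lemma}\label{lem:pen}
Let $K'$ be a compact neighborhood of a compact set $K$, let $L\ne0$, and let $0<\eta<1$. There are an operator of type \textup{(D)} with constants $\lambda,\Lambda$ and fundamental solution $\Gamma$, and a bounded $g\ge0$ supported in $K'$, such that $u=\int\Gamma(\cdot,\zeta)g(\zeta)\,d\zeta$ is continuous and
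\[
P(Lu)=Lg,\qquad0\le u\le1,\qquad u\ge1-\eta\ \text{ on }K.
\]
Moreover, $\int_Bg\le C\capacity(K'\cap B)$ for Borel sets $B$, where $C=C(d,\lambda,\Lambda)$.
\end{lemma}

\begin{proof}
Let $0\le\vartheta\le1$ be continuous, supported in $K'$, and equal to $1$ near $K$. For $n\ge1$, solve $Pw=n\vartheta(L-w)$ in $\R^{d+1}$ in the energy class, with $w=0$ at times before $K'$. Write $Pw=\tilde Pw$ with $\tilde P$ of type (D), and put $u=w/L$. Then $\tilde Pu=g$, where $g=n\vartheta(1-u)$. The maximum principle gives $0\le u\le1$, and $u$ is the continuous potential of $g$.

Since $(\tilde P+n)u\ge n\vartheta$, conservation of mass and \eqref{gauss} give
\[
u(z)\ge n\int e^{-n(t-\tau)}\Gamma(z,\zeta)\vartheta(\zeta)\,d\zeta
\ge1-C_0n\int e^{-n(t-\tau)}G_{a_0}(z-\zeta)(1-\vartheta(\zeta))\,d\zeta,
\]
where $z=(t,x)$ and $\zeta=(\tau,\xi)$. The last term does not involve $\tilde P$, and it tends to $0$ uniformly on $K$ as $n\to\infty$. Fix $n$ so large that it is at most $\eta$. The final assertion follows from $c_0G_{b_0}g\le u\le1$ and \eqref{mucap}.
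\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Q}]
We may assume $z=0$. For $0<r<1/4$ let $K=\Omega^\complement\cap\overline Q_r$. Choose $\varphi\in C(\partial\Omega)$, supported in $Q_r$, with $0\le\varphi\le1$ and $\varphi(0)=1$.

\emph{Sufficiency.} Assume $\sW^{(b_0)}(\Omega^\complement,0)=\infty$. Given $f\in C(\partial\Omega)$ and $\epsilon>0$, choose $M>\sup\abs{f-f(0)}$, and choose $R$ with $\abs{f-f(0)}\le\epsilon$ on $\partial\Omega\cap Q_R$. Fix $L\ne0$. For $j\ge2$, let $u_j$ be given by Lemma~\ref{lem:pen}, with $\eta=1/j$ and with $K'$ the closed $r/j$-neighborhood of $K$. Its density has mass at most $Cr^d$, and $G_{a_0}(\zeta)\le C\abs\zeta^{-d}$. We can therefore fix $r$ so small that every $u_j$ is at most $1/2$ outside $Q_{R/2}$.

The function $u_j/(1-1/j)$ belongs to the upper class of $\varphi$ for the linear operator attached to $u_j$. These operators share the constants in \eqref{gauss}. By Theorem~\ref{thm:JKL}(a),
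\[
u_j(\zeta)\ge(1-1/j)(1-\omega(\abs\zeta))\qquad(\zeta\in\Omega),
\]
where $\omega(0+)=0$ and $\omega$ is independent of $j$. By the interior H\"older estimate, a subsequence converges locally uniformly in $\Omega$ to a function $u$. Then $Lu$ is $P$-caloric, $0\le u\le1$, $u\le1/2$ outside $Q_{R/2}$, and $u$ has limit $1$ at $0$.

Let $u^\pm$ be the functions obtained with $L=\mp2M$, and set
\[
w^\pm=f(0)\pm\bigl(\epsilon+2M(1-u^\pm)\bigr).
\]
Both are $P$-caloric. The function $w^+$ lies in the upper class of $f$, and Lemma~\ref{lem:comp} applies to $w^-$. So $w^-\le\overline H_f\le w^+$. Since $w^\pm$ has limit $f(0)\pm\epsilon$ at $0$ and $\epsilon$ is arbitrary, $0$ is regular.

\emph{Necessity.} Assume $\sW^{(a_0)}(\Omega^\complement,0)<\infty$. Given $\epsilon>0$, fix $r$ so small that $\sW^{(a_0)}(K,0)<\epsilon$. Let $0<s<r$. Only finitely many sets $A_k^\ell(0)$ with $4^{-k}\ge s^2$ are nonempty. By continuity of capacity along decreasing sequences, $K$ has a compact neighborhood $K'\subset Q_{2r}$ with
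\[
\sum_{4^{-k}\ge s^2}\sum_\ell2^{kd}4^{-a_0\ell}\capacity(K'\cap A_k^\ell(0))<\epsilon.
\]
Apply Lemma~\ref{lem:pen} with $L=2$ and $\eta=1/2$. Then $2u$ belongs to the upper class of $\varphi$ for $P$. By \eqref{gauss} and the reproduction identity for $\Gamma$,
\begin{align*}
c\min_{\abs y\le s}u(-s^2,y)&\le\int_{\R^d}\Gamma(0,(-s^2,y))\,u(-s^2,y)\,dy\\
&=\int_{\{\tau<-s^2\}}\Gamma(0,\zeta)g(\zeta)\,d\zeta\le C\epsilon.
\end{align*}
If $\epsilon$ is small in terms of $d,\lambda,\Lambda$, there is $z_s\in\overline Q_s$ with $u(z_s)\le1/4$. Since $u\ge1/2$ on $K$, this point lies in $\Omega$, and $\overline H_\varphi(z_s)\le1/2$. As $s$ is arbitrarily small and $\varphi(0)=1$, the point $0$ is irregular.
\end{proof}

\end{document}
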